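\documentclass[aps,pre,12pt,amsmath,amssymb,tightenlines]{revtex4-2}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Radiation pressure on dark-bright solitons in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The force exerted by a small monochromatic wave on a dark-bright soliton of two coupled nonlinear Schr\"odinger equations has so far been obtained from numerical scattering data. We calculate it in closed form, at every frequency at which the wave can eject bright atoms, in two regimes. To first order in the number of bright atoms, and for any repulsive intercomponent coupling and any mass ratio, it is expressed through Gamma functions. For equal masses and $0<g_{12}<1+1/\sqrt2$, $g_{12}\neq1$, the pressure of a sound wave turns from positive to negative at exactly one frequency. For stronger coupling it is never negative. To leading order in the distance from the integrable Manakov point, and for a bright component of any size, all reflection and conversion probabilities are elementary functions. For equal intracomponent couplings they imply negative radiation pressure on every such soliton at frequencies above $15/8$ of the chemical potential.
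\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the force that sound waves exert on dark-bright (DB) solitons of the one-dimensional coupled nonlinear Schr\"odinger equations (CNLSE). Our aim is to find this force analytically, and to decide when it points against the incoming wave. This effect is known as negative radiation pressure (NRP).

A DB soliton is a density dip in one component of a Bose--Einstein condensate, filled with atoms of the other component. Such solitons were described in Ref.~\cite{BA} and have been produced in several experiments \cite{Becker,Hamner}; see Ref.~\cite{KF} for a review. The scattering lengths of the commonly used states of $^{87}$Rb differ by a few per cent \cite{Hall}, so that the CNLSE are close to the integrable Manakov system \cite{Manakov}. Mixtures of different species \cite{Modugno} are far from it.

NRP has been found for kinks \cite{FLR08} and for scatterers that couple channels with different dispersion relations \cite{FLR13}. For bright vector solitons, Roma\'nczukiewicz \cite{Rom} observed that conversion into a channel of larger wave number pulls the soliton, provided that reflection is negligible. The closest work to ours is that of Ciurla, Forg\'acs, Luk\'acs and Roma\'nczukiewicz \cite{CFLR}. They expressed the force on a DB soliton through scattering data, computed these numerically, and found NRP for a wave in the dark component in all the cases they examined. The closed formulas in Refs.~\cite{Rom,CFLR,Ciurla} concern situations in which the components decouple. Phonon scattering on scalar dark solitons without integrability was studied in Refs.~\cite{Muryshev,GK,Takahashi}, and phonon-induced transitions between bound levels of an impurity in a dark soliton in Ref.~\cite{Shaukat}. We know of no analytic result for the coupled scattering problem which determines the force on a non-integrable DB soliton.

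The force of a sound wave with amplitude $a$ and wave number $k$ can be written as
\begin{equation}\label{F1}
F_1=a^2k\left[2kR_1+(k-q)P_++(k+q)P_-\right].
\end{equation}
Here $R_1$ is the probability that a phonon is reflected, and $P_\pm$ are the probabilities that it ejects a bright atom with wave number $\pm q$. Only the middle term can be negative, so the sign of $F_1$ depends on a comparison of three small quantities.

We compute them in two regimes. If the number $N$ of bright atoms is small, and the couplings and masses are arbitrary, then
\begin{equation}\label{Fweak}
\begin{split}
F_1&=2a^2k^2N\,\mathcal P\,\mathcal S+O(N^2),\\
\mathcal S&=\cosh\pi k\cosh\pi q-\frac qk\sinh\pi k\sinh\pi q-\cos\pi\lambda .
\end{split}
\end{equation}
The parameter $\lambda$ is fixed by the intercomponent coupling, and $\mathcal P\ge0$ is given in Eq.~\eqref{calP}. This yields a sharp threshold frequency for NRP, and also a range of couplings in which NRP does not occur at all. Near the Manakov point the bright component may have any size, and the results are Eqs.~\eqref{Ppm}, \eqref{R1} and \eqref{R2}. We use them to prove that the pressure is negative in an explicit range of frequencies common to all these solitons.

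The second calculation uses known tools: squared eigenfunctions \cite{Kaup}, the description of the Manakov system by a self-consistent Schr\"odinger potential \cite{Dubrovin}, and the binary Darboux transformation \cite{MS}. We verify directly the identities that we need.

Section~\ref{sec:model} introduces the model and its linearization. Section~\ref{sec:force} discusses the force and the restrictions on its sign that hold for every DB soliton. Sections~\ref{sec:weak} and \ref{sec:manakov} treat the two regimes. The longer calculations are in the Appendices.

\section{The model}\label{sec:model}

\subsection{Coupled nonlinear Schr\"odinger equations}

We consider
\begin{equation}
\begin{split}
i\partial_t\psi_1&=-\tfrac12\partial_{xx}\psi_1+\left(|\psi_1|^2+g_{12}|\psi_2|^2\right)\psi_1,\\
i\partial_t\psi_2&=-\tfrac1{2m}\partial_{xx}\psi_2+\left(g_{22}|\psi_2|^2+g_{12}|\psi_1|^2\right)\psi_2 ,
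\end{split}
\end{equation}
with $g_{12}>0$. We also write $g_{11}=1$, $m_1=1$ and $m_2=m$. The DB solitons of Ref.~\cite{CFLR} have $m=g_{22}=1$.

A DB soliton at rest is $\psi_j=e^{-i\mu_jt}\Phi_j(x)$, with real profiles that approach their limits exponentially. We rescale so that $\mu_1=1$. The dark profile $\Phi_1$ is odd and tends to $\pm1$. The bright profile $\Phi_2$ is even and decays as $e^{-\kappa|x|}$, where
\begin{equation}
\kappa^2=2m(g_{12}-\mu_2)>0 .
\end{equation}
At the Manakov point this $\kappa$ coincides with that of Ref.~\cite{CFLR}.

\subsection{Linearization around a soliton}

Put $\psi_j=e^{-i\mu_jt}[\Phi_j+a(u_je^{-i\omega t}+v_j^*e^{i\omega t})]$ with $\omega>0$; in Ref.~\cite{CFLR}, $\tilde\omega=-\omega$. The terms linear in $a$ give the Bogoliubov--de Gennes equations
\begin{equation}\label{BdG}
\begin{split}
(L_j-\omega)u_j&=(L_j+\omega)v_j=-\Phi_j\sum_lg_{jl}\Phi_l(u_l+v_l),\\
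L_j&=-\frac{\partial_{xx}}{2m_j}+\sum_lg_{jl}\Phi_l^2-\mu_j .
\end{split}
\end{equation}
For $\Xi=(u_1,v_1,u_2,v_2)^{\rm T}$ they read $\mathcal H\Xi=\omega\,{\rm diag}(1,-1,1,-1)\,\Xi$, with a real symmetric operator $\mathcal H$. Hence the flux $\sum_jm_j^{-1}\,{\rm Im}(u_j^*u_j'+v_j^*v_j')$ does not depend on $x$.

Far from the soliton there are phonons of wave number $k$, and bright waves $u_2\propto e^{\pm iqx}$, where
\begin{equation}
2\omega=kZ,\qquad Z=\sqrt{k^2+4},\qquad q^2=2m\omega-\kappa^2 .
\end{equation}
The remaining two channels are always closed. It is convenient to define $z=(Z+k)/2$ and $w=1/z$, so that
\begin{equation}
k=z-w,\qquad Z=z+w,\qquad 2\omega=z^2-w^2,\qquad k^2+2=z^2+w^2 .
\end{equation}

All probabilities below are ratios of fluxes. We denote by $R_1$ and $R_2$ the probabilities that a phonon, respectively a bright wave, is reflected into its own channel. The probabilities of conversion into the other channel, forwards and backwards, are $P_+$ and $P_-$. By reciprocity and parity they are the same for both kinds of incoming wave.

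\section{The force and its sign}\label{sec:force}

We define the force at order $a^2$ by the momentum balance of Ref.~\cite{CFLR}: each travelling wave transports momentum at a rate equal to its wave number times its flux. The wave comes from the left. As in that reference, it is normalized by $|u_1|^2+|v_1|^2=1$ or by $|u_2|=1$. Eliminating the elastic transmission by flux conservation gives Eq.~\eqref{F1} for a phonon, and
\begin{equation}\label{F2}
F_2=\frac{a^2q}{m}\left[2qR_2+(q-k)P_++(q+k)P_-\right]
\end{equation}
for a bright wave. For $m=1$, Eq.~\eqref{F1} is Eq.~(1) of Ref.~\cite{CFLR}, whose coefficients are $T_2^+=kP_+/q$ and $R_2^+=kP_-/q$. In the Newtonian approximation the acceleration is $F/M$. The effective mass is negative: $M=-4$ for $N\to0$, and $M=-2(1+\kappa^2)/\kappa$ at the Manakov point \cite{CFLR}. NRP means $F<0$.

The kinematic argument of Refs.~\cite{FLR13,Rom} already restricts the sign. If the bright channel is closed, then $F_1=2a^2k^2R_1\ge0$. If it is open, then $F_1\ge0$ for $q\le k$ and $F_2\ge0$ for $q\ge k$, where
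\begin{equation}\label{gap}
q^2-k^2=2-\kappa^2+2m\omega-2\sqrt{1+\omega^2}.
\end{equation}
For $m=1$ the right-hand side equals $2-\kappa^2-2w^2$. A sound wave can therefore exert NRP only if
\begin{equation}\label{necessary}
\kappa^2<2\quad\text{and}\quad\omega>\omega_*=\frac{\kappa^2(4-\kappa^2)}{4(2-\kappa^2)} .
\end{equation}
These conditions are exact, but they are not sufficient.

From now on the bright channel is open. Appendix~\ref{app:smooth} shows that the solitons and their scattering data are smooth functions of the small parameters used below. All error terms are therefore locally uniform for $q>0$. Wherever a leading coefficient is nonzero, it gives the sign of the force once the small parameter is small enough.

\section{Solitons with a weak bright component}\label{sec:weak}

\subsection{The soliton and the conversion probabilities}

Define $\lambda>0$ by $\lambda(\lambda+1)=2mg_{12}$. A branch of DB solitons bifurcates from the dark soliton \cite{Chara}:
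\begin{equation}
\Phi_1=\tanh x+O(\eta^2),\qquad \Phi_2=\eta\sech^\lambda x+O(\eta^3),\qquad\kappa=\lambda+O(\eta^2).
\end{equation}
To leading order it contains $N=\int\Phi_2^2\,dx=2^{2\lambda-1}\eta^2\Gamma(\lambda)^2/\Gamma(2\lambda)$ bright atoms.

At $\eta=0$ the phonon is not reflected \cite{Kovrizhin}. With $\tau=\tanh x$, it is $u_1=(z+i\tau)^2e^{ikx}$, $v_1=(w-i\tau)^2e^{ikx}$. Its flux is $kZ^2(k^2+2)$, and its density perturbation is
\begin{equation}
n_1=\tau(u_1+v_1)=\left[(k^2+2)\tau+2ik\tau^2-2\tau^3\right]e^{ikx}.
\end{equation}
Because of the symmetry $\psi_2\to-\psi_2$, the phonon reflection amplitude is even in $\eta$ and the conversion amplitudes are odd. Thus $R_1=O(N^2)$, and only $P_\pm$ contribute at order $N$.

To first order in $\eta$, Eq.~\eqref{BdG} gives
\begin{equation}
u_2''+\left[q^2+\lambda(\lambda+1)\sech^2x\right]u_2=2mg_{12}\,\eta\,n_1\sech^\lambda x .
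\end{equation}
Let $\chi$ be the solution of the homogeneous equation with a unit wave incident from the left, and put $\varphi=\chi\sech^\lambda x$. The outgoing Green function gives
\begin{equation}\label{Pminus}
P_-=\frac{m\eta^2\,|g_{12}I|^2}{q\,kZ^2(k^2+2)},\qquad I=\int\varphi\,n_1\,dx .
\end{equation}
For $P_+$ one uses $\varphi(-x)$ instead.

With $\Omega=q^2+\lambda^2=mkZ$, the function $\varphi$ obeys
\begin{equation}\label{phi}
\varphi''+2\lambda(\tau\varphi)'+\Omega\varphi=0 .
\end{equation}
Let $I_n=\int\varphi\,\tau^ne^{ikx}dx$. Integrating Eq.~\eqref{phi} against $e^{ikx}$ and against $\tau e^{ikx}$, we get
\begin{equation}
\begin{split}
2i\lambda kI_1&=(\Omega-k^2)I_0,\\
2(1+\lambda)(ikI_2-I_3)&=2ikI_0+(\Omega-k^2-2-2\lambda)I_1 .
\end{split}
\end{equation}
It follows that $(1+\lambda)I=2ikI_0+(\Omega+\lambda k^2)I_1$, and therefore
\begin{equation}\label{II0}
g_{12}I=\frac{kZ\,\Upsilon}{4im}\,I_0,\qquad\Upsilon=(m^2-\lambda)Z+m(\lambda-1)k .
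\end{equation}

It remains to find $I_0$. Put $\xi=(1-\tau)/2$. The function
\begin{equation}
Y=e^{iqx}\sech^\lambda x\;{}_2F_1(1-\lambda,\lambda;1-iq;\xi)
\end{equation}
solves $Y''+2\lambda\tau Y'+\Omega Y=0$, so $Y'$ solves Eq.~\eqref{phi}. Comparison at $x\to+\infty$ shows that $\varphi=\mathcal TY'/(iq-\lambda)$. Here $\mathcal T$ is the P\"oschl--Teller transmission amplitude, with $|\mathcal T|^2=\sinh^2\pi q/(\sinh^2\pi q+\sin^2\pi\lambda)$. Hence $|I_0|^2=k^2|\mathcal T|^2|\hat Y|^2/\Omega$, where $\hat Y=\int Ye^{ikx}dx$.

Let $\sigma_\pm=[\lambda+i(k\pm q)]/2$. We pass to the variable $\xi$ and integrate the hypergeometric series term by term, which converges absolutely since $\lambda>0$. Gauss's summation formula and the reflection formula for $\Gamma$ then give
\begin{equation}\label{Yhat}
\begin{split}
\hat Y&=2^{\lambda-1}\int_0^1\xi^{\sigma_+^*-1}(1-\xi)^{\sigma_+-1}\,{}_2F_1(1-\lambda,\lambda;1-iq;\xi)\,d\xi\\
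&=2^{\lambda-1}\frac{|\Gamma(\sigma_+)|^2}{\Gamma(\lambda)}\,{}_2F_1(1-\lambda,\sigma_+^*;1-iq;1)\\
&=2^{\lambda-1}\frac{|\Gamma(\sigma_+)\Gamma(\sigma_-)|^2\,\Gamma(1-iq)}{\pi\,\Gamma(\lambda)\,\Gamma(\lambda-iq)}\,\sin\pi\sigma_-^* .
\end{split}
\end{equation}
Now $2|\sin\pi\sigma_-|^2=\cosh\pi(k-q)-\cos\pi\lambda$ and $|\Gamma(1-iq)|^2=\pi q/\sinh\pi q$. Replacing $\varphi(x)$ by $\varphi(-x)$ amounts to $k\to-k$ in $I_0$. Equations \eqref{Pminus}, \eqref{II0} and \eqref{Yhat} thus combine to
\begin{gather}
P_\pm=N\mathcal P\left[\cosh\pi(k\pm q)-\cos\pi\lambda\right]+O(N^2),\label{Pweak}\\
\mathcal P=\frac{k^3\,\Upsilon^2\,\Gamma(2\lambda)\,|\Gamma(\sigma_+)\Gamma(\sigma_-)|^4\sinh\pi q}
{128\pi m^2\omega\,(k^2+2)\,\Gamma(\lambda)^4\,|\Gamma(\lambda+iq)|^2\,(\sinh^2\pi q+\sin^2\pi\lambda)} .\label{calP}
\end{gather}
Inserting this in Eq.~\eqref{F1} proves Eq.~\eqref{Fweak}. The coupling $g_{22}$ does not enter at this order.

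\subsection{Sign of the force}

The factor $\mathcal P$ is positive unless $\Upsilon=0$. For $m=1$ we have $\Upsilon=2w(1-\lambda)$, which vanishes only at $g_{12}=1$. For $m\ne1$ it vanishes at no more than one frequency, because $k/Z$ is monotonic. The sign of the force is therefore that of $\mathcal S$.

Write $2k\mathcal S=(q+k)\cosh\pi(q-k)-(q-k)\cosh\pi(q+k)-2k\cos\pi\lambda$ and expand the hyperbolic cosines:
\begin{equation}\label{series}
\mathcal S=1-\cos\pi\lambda-(q^2-k^2)\sum_{n\ge1}\frac{\pi^{2n}}{(2n)!}\,\frac{(q+k)^{2n-1}-(q-k)^{2n-1}}{2k}.
\end{equation}
Each term of the sum is a polynomial in $q^2$ and $k^2$ with positive coefficients. The sum is thus positive, and it increases to infinity with $\omega$. In particular, $\mathcal S>0$ for $q<k$. For $m\ge1$ the difference \eqref{gap} also increases with $\omega$. So, once $q>k$, the function $\mathcal S$ decreases strictly to $-\infty$.

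Together with Eq.~\eqref{gap} at $\kappa=\lambda$, this gives the following classification of the force at order $N$.
\begin{enumerate}
\item For $m=1$ and $g_{12}<1+1/\sqrt2$ (that is, $\lambda<\sqrt2$), $g_{12}\ne1$, the function $\mathcal S$ has exactly one zero $\omega_c$, and $\omega_c>\omega_*$. The pressure is positive for $\omega<\omega_c$ and negative for all $\omega>\omega_c$.
\item For $m=1$ and $g_{12}\ge1+1/\sqrt2$, the pressure is positive at every frequency.
\item For $m>1$ the pressure changes sign exactly once, from positive to negative, whatever the value of $g_{12}>0$.
\item For $m<1$ the pressure is positive at high frequencies. If $\lambda^2\ge2-2\sqrt{1-m^2}$, it is never negative.
\end{enumerate}
The last statement uses the maximum of \eqref{gap} over $\omega$, which is $2-\lambda^2-2\sqrt{1-m^2}$.

\section{Dark-bright solitons near the Manakov point}\label{sec:manakov}

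\subsection{DB solutions and their modes}

We now take $m=1$ and
\begin{equation}
g_{12}=1+\delta,\qquad g_{22}=1+2\delta+\gamma,\qquad\epsilon=|\delta|+|\gamma|\ll1 ,
\end{equation}
and keep $\kappa\in(0,1)$ fixed. The model of Ref.~\cite{CFLR} corresponds to $\gamma=-2\delta$. Define
\begin{equation}
T=\kappa\tanh\kappa x,\qquad S=\kappa\sech\kappa x,\qquad b^2=1-\kappa^2,\qquad r=b^2/\kappa^2 ,
\end{equation}
so that $T'=S^2$, $S'=-ST$ and $S^2+T^2=\kappa^2$. At $\epsilon=0$ the soliton is $\Phi_1=T/\kappa$, $\Phi_2=\sqrt r\,S$ \cite{BA}.

Both profiles are eigenfunctions of $H=-\frac12\partial_{xx}+1-S^2$, with energies $\mu_j$. This operator has the bound state $S$, of energy $1-\kappa^2/2$, and the solutions $e_p=(p+iT)e^{ipx}$, of energy $1+p^2/2$. Note that $\Phi_1=e_0/(i\kappa)$ and, for real $p$, $e_p^*=-e_{-p}$.

We attach the label $\ell=p+1/p$ to $e_p$. The bound state may carry any label $\ell$, and is then written $S_\ell$. For two such functions $f,h$, let $[f,h]=[h,f]$ be the following primitive of $fh$, with constant factors taken outside the bracket:
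\begin{equation}\label{prim}
\begin{gathered}
{}[e_p,e_{p'}]=\Big(T-i\frac{pp'-\kappa^2}{p+p'}\Big)e^{i(p+p')x},\qquad[e_p,S_\ell]=-iSe^{ipx},\\
[S_\ell,\Phi_2]=\sqrt r\Big(T-\frac{i\ell}r\Big),\qquad[S_\ell,S_\ell]=T+i\,\frac{r^2\kappa^2-\ell^2}{2r\ell}.
\end{gathered}
\end{equation}
In particular, $[e_p,\Phi_1]=(\kappa^2/p-iT)e^{ipx}/\kappa$ and $[S_\ell,\Phi_1]=-S/\kappa$. Substitution shows that
\begin{gather}
2(E_f-E_h)[f,h]=fh'-f'h,\label{id1}\\
\sum_j[f,\Phi_j][h,\Phi_j]=fh-i(\ell_f+\ell_h)[f,h],\label{id2}
\end{gather}
where $E_f$ is the energy of $f$. From Eq.~\eqref{id1}, any third eigenfunction $\phi$ satisfies
\begin{equation}\label{id3}
(H-E_f+E_h-E_\phi)\big(f[h,\phi]\big)=-(fh)'\phi .
\end{equation}

For a pair $(f,h)$ with $\ell_f+\ell_h=0$, put
\begin{equation}\label{mode}
u_j=f[h,\Phi_j],\qquad v_j=h[f,\Phi_j].
\end{equation}
Then $\Phi_j(u_j+v_j)=([f,\Phi_j][h,\Phi_j])'$, and by Eq.~\eqref{id2} the perturbation of the total density is $(fh)'$. Equation \eqref{id3} now shows that \eqref{mode} solves Eq.~\eqref{BdG} with $\omega=E_f-E_h$.

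The phonon is the pair $(e_z,e_w^*)$. The bright wave is $(e_q,S_{-Q})$, with $Q=q+1/q$. Neither is reflected or converted, and their fluxes are
\begin{equation}\label{flux}
j_1=k(k^2+2)\mathcal N,\qquad j_2=\frac{k^2Z^2(1+\kappa^2q^2)}{b^2q},\qquad\mathcal N=(z^2+\kappa^2)(w^2+\kappa^2).
\end{equation}

\subsection{First-order amplitudes}

Since $\kappa$ is fixed, the perturbation $\mathcal H-\mathcal H_0$ decays at infinity. Apply Green's identity to the exact scattering solution and an unperturbed outgoing mode different from the incoming one. The corresponding probability is
\begin{equation}\label{Born}
\frac{|X|^2}{j_{\rm in}\,j_{\rm out}}+O(\epsilon^3),\qquad X=\int\Xi_{\rm out}^\dagger\mathcal H_1\Xi_{\rm in}\,dx ,
\end{equation}
where $\mathcal H_1$ is the part of $\mathcal H$ linear in $\delta,\gamma$. The obstacle is that $\mathcal H_1$ contains the first-order change $\Phi^{(1)}$ of the soliton, which we do not know. It can be eliminated as follows.

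Let $n=|\psi_1|^2+|\psi_2|^2$ and $\rho=|\psi_2|^2$. The energy functional, including the chemical potential terms, is $\mathcal E_0+\mathcal E_1$, where $\mathcal E_0$ is that of the Manakov system and
\begin{equation}
\mathcal E_1=\int\left[\delta\,(n-1)\rho+\tfrac12\gamma\rho^2\right]dx .
\end{equation}
Treat $\psi_j$ and $\psi_j^*$ as independent fields. Let $A$ be their variation $(u_j,v_j)$ built from the incoming mode, and $B$ the variation $(v_j^*,u_j^*)$ built from the outgoing one. Then $B$ is again of the form \eqref{mode}, with frequency $-\omega$. Denoting variations at the Manakov soliton by primes, we have
\begin{equation}
X=\mathcal E_1''[A,B]+\mathcal E_0'''[A,B,\Phi^{(1)}],\qquad\mathcal E_0''\Phi^{(1)}=-\mathcal E_1' .
\end{equation}
Suppose that $C$ is a bounded solution of $\mathcal E_0''C=-\mathcal E_0'''[A,B,\cdot]$, that is, the static second-order response of the Manakov system to the two waves. Since $\Phi^{(1)}$ decays, we may integrate by parts, and obtain $X=\mathcal E_1''[A,B]+\mathcal E_1'[C]$.

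Such a $C$ is constructed in Appendix~\ref{app:second}. Let the superscripts $A$, $B$ and $AB$ denote the first-order and the mixed second-order parts of the densities. Then
\begin{equation}\label{X}
X=\delta\,(J_1+rY_1-Y_2)+\gamma\,(J_2+rY_2),
\end{equation}
where
\begin{equation}\label{JY}
\begin{aligned}
J_1&=\int(n^A\rho^B+n^B\rho^A)\,dx,&J_2&=\int\rho^A\rho^B\,dx,\\
Y_1&=\int S^2n^{AB}\,dx,&Y_2&=\int S^2\rho^{AB}\,dx .
\end{aligned}
\end{equation}
All four integrals are elementary. They are evaluated in Appendix~\ref{app:int}.

\subsection{Wave in the dark component}

Equations \eqref{flux}, \eqref{Born}, \eqref{Xconv} and \eqref{Xph} give, up to $O(\epsilon^3)$,
\begin{align}
P_\pm&=\frac{\pi^2b^2k^3\,\mathcal A(\pm q)^2}{9\kappa^4qZ^2(k^2+2)\,\mathcal N\,(1+\kappa^2q^2)}\,\sech^2\frac{\pi(k\mp q)}{2\kappa},\label{Ppm}\\
R_1&=\left[\frac{2\pi rk^2\,\mathcal B}{3(k^2+2)\,\mathcal N\sinh(\pi k/\kappa)}\right]^2,\label{R1}
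\end{align}
where
\begin{equation}\label{AB}
\begin{split}
\mathcal A(q)&=r\gamma A_0+(\delta-r\gamma)A_1,\\
A_0&=Z(Z^2-Zq-b^2),\qquad A_1=(1+b^2+w^2)(Z-b^2q),\\
\mathcal B&=3\delta+(k^2+\kappa^2)(\kappa^2\delta+rb^2\gamma).
\end{split}
\end{equation}
With Eq.~\eqref{F1}, this is the force at order $\epsilon^2$.

The two regimes overlap for $b\to0$, where $N=2b^2$ and $\lambda-1=2\delta/3$ to leading order. Equations \eqref{Pweak} and \eqref{Ppm} were derived by different methods, and both reduce there to
\begin{equation}
P_\pm=\frac{\pi^2b^2\delta^2k^3w^2}{18\,\omega q\,(k^2+2)}\sech^2\frac{\pi(k\mp q)}2 .
\end{equation}

We turn to the sign of the leading term, first for $g_{22}=1$ and $\delta\neq0$. Appendix~\ref{app:est} shows that, for every $\kappa\in(0,1)$ and every $\omega\ge15/8$, one has $q>k$, $P_+>0$ and
\begin{equation}\label{NRP}
F_1=-a^2k(q-k)P_+\,(1-\theta),\qquad0\le\theta\le820\,k^6e^{-2\pi k}<0.76 .
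\end{equation}
Thus the radiation pressure is negative for every size of the bright component and on both sides of the integrable point. At high frequency the leading term behaves as
\begin{equation}
F_1\simeq-\frac{\pi^2a^2\delta^2\,b^2(1+b^2)(1-b^2+b^4)^2}{18\,\kappa^8k^4}.
\end{equation}

The bound $15/8$ is not optimal, and below it the sign is read off from Eqs.~\eqref{Ppm} and \eqref{R1}. For example, at the values $\kappa=0.9$, $\omega=1.4$ used in Ref.~\cite{CFLR}, they give $P_+\approx9.3\times10^{-3}\delta^2$, $P_-\approx1.0\times10^{-5}\delta^2$ and $R_1\approx4.2\times10^{-5}\delta^2$. Hence $F_1\approx-2.2\times10^{-3}a^2\delta^2$, with the sign found there.

For wide solitons the threshold can be located exactly. Let $\kappa\to0$ at fixed $\omega$. By Eq.~\eqref{Bpm}, $\kappa^2\mathcal A(q)/\delta$ has a positive limit, while $\kappa^2\mathcal B/\delta\to-2k^2$. So $P_+$ and $R_1$ are of order $\kappa^{-8}e^{-\pi(q-k)/\kappa}$ and $\kappa^{-8}e^{-2\pi k/\kappa}$, and $P_-/P_+\to0$. Conversion wins if $q<3k$ and loses if $q>3k$. In this limit the pressure is therefore negative for $\omega>9/40$ and positive for $\omega<9/40$, although $\omega_*\to0$.

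The restriction $g_{22}=1$ matters. At any frequency, however high, one can choose $(\delta,\gamma)\neq(0,0)$ so that $\mathcal A(q)=0$. The functions $A_0$ and $A_1$ are linear in $q$ and not proportional to each other, so $\mathcal A(-q)\neq0$ for this choice. The pressure at that frequency is then positive.

\subsection{Wave in the bright component}

The conversion probabilities are again given by Eq.~\eqref{Ppm}. From Eq.~\eqref{Xbr} we obtain, up to $O(\epsilon^3)$,
\begin{equation}\label{R2}
R_2=\left[\frac{4\pi\omega\,\mathcal C}{3(1+\kappa^2q^2)\sinh(\pi q/\kappa)}\right]^2,\qquad
\mathcal C=\frac\delta{\kappa^2}+(r\gamma-\delta)\Big(2+\frac{rq^2}{1+q^2}\Big).
\end{equation}
This completes the force \eqref{F2}, which is nonnegative for all $\omega\ge\omega_*$. For $b\to0$, Eq.~\eqref{R2} becomes $(2\pi\delta/3)^2/\sinh^2\pi q$. This is the leading term of the P\"oschl--Teller coefficient $1-|\mathcal T|^2$ found for the embedded dark soliton in Ref.~\cite{CFLR}.

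\section{Conclusions}

We have obtained the radiation force on DB solitons in closed form for a weak bright component at arbitrary coupling and mass ratio, and near the Manakov point for a bright component of any size. In these regimes the NRP seen numerically in Ref.~\cite{CFLR} now follows from explicit formulas. They also show that a wave in the dark component does not always exert NRP. There is a threshold frequency, and for equal masses and a weak bright component the effect disappears at $g_{12}=1+1/\sqrt2$.

The results have limits. Solitons with a large bright component far from integrability are covered only by the restrictions of Sec.~\ref{sec:force}. The example tabulated in Ref.~\cite{CFLR} is of this kind, since $g_{12}=0.7$ lowers its $\kappa^2$ from $0.81$ to $0.21$. We have not shown that the expansions are uniform as $q\to0$, $\kappa\to0$ or $\omega\to\infty$, and our statements about these limits concern the leading coefficient. Finally, we have worked at order $a^2$, and we do not explain the high-frequency deviation of the full simulations of Ref.~\cite{CFLR} from the linear theory.

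\appendix

\section{The second-order Manakov solution}\label{app:second}

Let $A=(f_A,h_A)$ and $B=(f_B,h_B)$ be pairs as in Eq.~\eqref{mode}, with opposite frequencies. Put $G_{AB}=[h_A,f_B]$ and $G_{BA}=[h_B,f_A]$. We claim that $C=(U_j,V_j)$, where
\begin{equation}
U_j=f_AG_{AB}[h_B,\Phi_j]+f_BG_{BA}[h_A,\Phi_j]
\end{equation}
and $V_j$ is obtained by exchanging $f$ and $h$. This is the second-order term of a binary Darboux transformation \cite{MS}.

The mixed part of $|\psi_j|^2$ is
\begin{equation}\label{rhoAB}
\Phi_j(U_j+V_j)+u_j^Av_j^B+u_j^Bv_j^A=\big([f_A,\Phi_j]G_{AB}[h_B,\Phi_j]+[f_B,\Phi_j]G_{BA}[h_A,\Phi_j]\big)' .
\end{equation}
For $j=2$ this is $\rho^{AB}$. Sum over $j$ and use Eq.~\eqref{id2}. The terms with labels cancel, because the four labels add up to zero, and there remains
\begin{equation}
n^{AB}=(G_{AB}G_{BA})'' .
\end{equation}

Next, for any functions $\alpha,\beta$,
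\begin{equation}
(H-E_f)(f\alpha\beta)=\beta(H-E_f)(f\alpha)+\alpha(H-E_f)(f\beta)-f\alpha'\beta' .
\end{equation}
Take $f=f_A$, $\alpha=G_{AB}$, $\beta=[h_B,\Phi_j]$, and apply Eq.~\eqref{id3} twice. Since the two frequencies cancel, we find
\begin{equation}
(H-\mu_j)\big(f_AG_{AB}[h_B,\Phi_j]\big)=-n^Au_j^B-(G_{AB}G_{BA}''+G_{AB}'G_{BA}')\Phi_j .
\end{equation}
Adding the same identity with $A\leftrightarrow B$ gives
\begin{equation}
(H-\mu_j)U_j+n^Au_j^B+n^Bu_j^A+n^{AB}\Phi_j=0 .
\end{equation}
The equation for $V_j$ follows by symmetry. Together they are the equation required of $C$. In the three cases below all the brackets are bounded, and so is $C$.

\section{Evaluation of the integrals}\label{app:int}

Every integrand is $e^{i\Delta x}$ times a polynomial in $S$ and $T$. Let $K_n=\int S^ne^{i\Delta x}dx$. We use $T^2=\kappa^2-S^2$ and
\begin{equation}
\begin{gathered}
K_1=\pi\sech\frac{\pi\Delta}{2\kappa},\qquad K_2=\frac{\pi\Delta}{\sinh(\pi\Delta/2\kappa)},\\
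K_{n+2}=\frac{\Delta^2+n^2\kappa^2}{n(n+1)}K_n,\qquad\int S^nTe^{i\Delta x}dx=\frac{i\Delta}nK_n .
\end{gathered}
\end{equation}
In $Y_1$ and $Y_2$ the derivatives are moved onto $S^2$, using $(S^2)'=-2S^2T$ and $(S^2)''=4\kappa^2S^2-6S^4$. For the incoming phonon,
\begin{equation}
n^A=(\alpha-\beta)',\qquad\rho^A=r\beta',\qquad\alpha=(1+\kappa^2-ikT)e^{ikx},\qquad\beta=S^2e^{ikx}.
\end{equation}
We also put $D=Q+rq=kZ/(\kappa^2q)$.

\subsection{Conversion}

Here $B=(S_Q,e_q^*)$ and $\Delta=k-q$. Backward conversion corresponds to $q\to-q$. With $\sigma=Se^{-iqx}$ and $G=(zq+\kappa^2)/(z-q)$,
\begin{equation}
\begin{gathered}
n^B=i\sigma'',\qquad\rho^B=-rn^B+D\sigma',\qquad G_{AB}G_{BA}=S(G-iT)e^{i\Delta x},\\
\rho^{AB}=\left\{S\left[2irS^2-i(QG+b^2)+(rG-Q)T\right]e^{i\Delta x}\right\}' .
\end{gathered}
\end{equation}
The relation $q^2+\kappa^2=kZ$ implies $\Delta^2+\kappa^2=2k(z-q)$, so that $K_3=k(z-q)K_1$. Using this, we find
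\begin{equation}
\begin{gathered}
\int\beta'\sigma'dx=c_1K_3,\qquad\int\beta'n^Bdx=c_2K_3,\qquad\int\alpha'\sigma'dx=c_3K_3,\\
\int\alpha'n^Bdx=0,\qquad Y_1=-c_2K_3,\qquad Y_2=c_4K_3,
\end{gathered}
\end{equation}
where
\begin{equation}
\begin{split}
c_1&=q^2+\tfrac23q\Delta+\tfrac16\Delta^2+\tfrac12\kappa^2,\\
c_2&=q^3+q^2\Delta+\tfrac12q\Delta^2+\tfrac1{10}\Delta^3+\kappa^2\left(\tfrac32q+\tfrac{17}{30}\Delta\right),\\
c_3&=k\left(z-\tfrac13\Delta\right),\\
c_4&=r\left[\tfrac1{15}\Delta(\kappa^2-\Delta^2)+\tfrac16G(3\kappa^2-\Delta^2)\right]+Q\left[\tfrac23G\Delta-\tfrac16(3\kappa^2-\Delta^2)\right].
\end{split}
\end{equation}
Note that $Y_1=\int n^An^Bdx$. This says that a perturbation proportional to $(n-1)^2$, which preserves integrability, causes no conversion.

Now $J_1=[2rc_2+D(c_3-c_1)]K_3$ and $J_2=r(Dc_1-rc_2)K_3$, so Eq.~\eqref{X} becomes
\begin{equation}
X=\left[\delta Dc_3+(r\gamma-\delta)(Dc_1-rc_2+c_4)\right]K_3 .
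\end{equation}
Substitute $Q=D-rq$ and $G=q+kZ/(z-q)$, and collect the terms multiplying $D$ and $r$:
\begin{equation}
Dc_1-rc_2+c_4=\frac{k\left[D(z^2-1+2\kappa^2-qZ)+rk(1+b^2+w^2)\right]}{3(z-q)}=\frac{k^2(A_0-A_1)}{3\kappa^2q(z-q)} .
\end{equation}
Similarly, $Dc_3=k^2A_0/[3\kappa^2q(z-q)]$. Hence
\begin{equation}\label{Xconv}
X=\frac{k^3K_1}{3\kappa^2q}\,\mathcal A(q).
\end{equation}

\subsection{Reflection of the phonon}

Here $B=(e_w^*,e_z)$ and $\Delta=2k$. We have $n^B=n^A$, $\rho^B=\rho^A$ and
\begin{equation}
\begin{split}
G_{AB}G_{BA}&=\left[\tfrac14(1+\kappa^2)^2-\tfrac14\kappa^2k^2-S^2-\tfrac i2k(1+\kappa^2)T\right]e^{2ikx},\\
\rho^{AB}&=-r\left\{S^2\left[2T-\tfrac i2k(1+\kappa^2)\right]e^{2ikx}\right\}' .
\end{split}
\end{equation}
The integrals are
\begin{equation}
\begin{aligned}
Y_1&=\tfrac15(6k^2+4\kappa^2)K_4-k^2(1+\kappa^2+k^2)K_2,&J_1&=-2rY_1,\\
Y_2&=-r\left[\tfrac45(\kappa^2-k^2)+\tfrac12k^2(1+\kappa^2)\right]K_4,&J_2&=\tfrac15r^2(k^2+4\kappa^2)K_4 .
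\end{aligned}
\end{equation}
With $K_4=\frac23(k^2+\kappa^2)K_2$, this gives
\begin{equation}\label{Xph}
X=\tfrac13rk^2K_2\,\mathcal B .
\end{equation}

\subsection{Reflection of the bright wave}

Here $A=(e_q,S_{-Q})$, $B=(S_{-Q},e_q)$ up to a sign, and $\Delta=2q$. With $\sigma=Se^{iqx}$, we have $n^A=n^B=-i\sigma''$, $\rho^A=\rho^B=-rn^A+D\sigma'$ and
\begin{equation}
\begin{gathered}
G_{AB}=T+i\,\frac{Q^2-r^2\kappa^2}{2rQ},\qquad G_{BA}=\Big(T-i\,\frac{q^2-\kappa^2}{2q}\Big)e^{2iqx},\\
\rho^{AB}=r\left\{(T+iQ/r)^2G_{BA}-S^2e^{2iqx}G_{AB}\right\}' .
\end{gathered}
\end{equation}
The integrals are
\begin{equation}
\begin{gathered}
Y_1=-\tfrac1{10}(7\kappa^2+3q^2)K_4,\qquad J_1=-2rY_1,\qquad J_2=\tfrac12D^2K_4+r^2Y_1,\\
Y_2=\Big[\frac{D(Q^2-r^2\kappa^2)}{2rQ}-\frac{\kappa^2Q}q+\frac{3r(q^2-\kappa^2)}{10}\Big]K_4 .
\end{gathered}
\end{equation}
With $K_4=\frac43\omega K_2$, this gives
\begin{equation}\label{Xbr}
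X=\frac{\omega DK_4}{rq}\,\mathcal C=\frac{16\pi\omega^3\,\mathcal C}{3b^2q\sinh(\pi q/\kappa)} .
\end{equation}

\section{Proof of the estimate (\ref{NRP})}\label{app:est}

Let $\gamma=-2\delta$, and write $y=b^2$, $W=w^2$ and $\zeta=q/z$. Then $1-\zeta^2=W(W+\kappa^2)$, and Eq.~\eqref{AB} can be rearranged as
\begin{equation}\label{Bpm}
\mathcal A(\pm q)=\frac{\delta z(W+\kappa^2)}{\kappa^2}B_\pm,\qquad
B_\pm=1+y^2+\kappa^2W-\frac{y\left[2+\kappa^2W(3+y+W)\right]}{1\pm\zeta}.
\end{equation}
Also $\mathcal B=\delta B_0$, with $B_0=3+(k^2+\kappa^2)(\kappa^2-2y^2/\kappa^2)$. We have $\theta=\theta_1+\theta_2$, where
\begin{align}
\theta_1&=\frac{(q+k)P_-}{(q-k)P_+}=\frac{q+k}{q-k}\,\frac{B_-^2}{B_+^2}\,\frac{\cosh^2[\pi(q-k)/2\kappa]}{\cosh^2[\pi(q+k)/2\kappa]},\\
\theta_2&=\frac{2kR_1}{(q-k)P_+}\le\frac{8yq}{q-k}\,\frac{B_0^2}{B_+^2}\,\frac{\cosh^2[\pi(q-k)/2\kappa]}{\sinh^2(\pi k/\kappa)} .
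\end{align}
The last step uses $kZ\le z^2\le k^2+2$, $1+\kappa^2q^2\le z^2(W+\kappa^2)\le\mathcal N$ and $\kappa^2\le W+\kappa^2$.

The condition $\omega\ge15/8$ means $k\ge3/2$. It implies $W\le1/4$, $z\le4k/3$ and $1/(1+\zeta)<0.55$. Therefore
\begin{equation}
B_+\ge1-1.1y+y^2-W(1-y)(2.34y-1)\ge0.6975-0.048>0.64 .
\end{equation}
Moreover $B_-\le B_+$, and $1/(1-\zeta)\le2z^2/\kappa^2$ gives $-B_-\le11k^2y/\kappa^2$. Since $q^2-k^2=1+y-2W$ lies between $1/2$ and $1+y$, we also have
\begin{equation}
\frac{q+k}{q-k}\le2+8k^2\le9k^2,\qquad\frac q{q-k}\le5k^2,\qquad0<q-k\le\frac{1+y}3 .
\end{equation}
Put $s=1/\kappa-1>0$. Then $y\le2s$, $y/\kappa^2=2s+s^2$, $y^2/\kappa^2\le4s^2$ and $(1+y)/\kappa\le1+3s$.

In $\theta_1$, the ratio of the squared hyperbolic cosines is at most $4e^{-2\pi k/\kappa}\le4e^{-2\pi k}e^{-3\pi s}$. Since $(2s+s^2)e^{-3\pi s/2}<0.181$,
\begin{equation}
\theta_1\le36k^2e^{-2\pi k}\max\left\{1,\left(\tfrac{11}{0.64}\times0.181\right)^2k^4\right\}\le350\,k^6e^{-2\pi k}.
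\end{equation}

In $\theta_2$ we use
\begin{equation}
\begin{gathered}
|B_0|\le\max\{4+k^2,\,8(k^2+1)s^2\}\le2.8k^2\max\{1,4.2s^2\},\\
\cosh^2\frac{\pi(q-k)}{2\kappa}\le e^{\pi s}\cosh^2\frac\pi6,\qquad\sinh^2\frac{\pi k}\kappa\ge0.2499\,e^{2\pi k+3\pi s}.
\end{gathered}
\end{equation}
The ratio of the last two bounds is below $5.21\,e^{-2\pi k-2\pi s}$. Both $se^{-2\pi s}$ and $4.2^2s^5e^{-2\pi s}$ are smaller than $0.0586$, so
\begin{equation}
\theta_2\le80\times\left(\tfrac{2.8}{0.64}\right)^2\times5.21\times0.0586\;k^6e^{-2\pi k}\le470\,k^6e^{-2\pi k}.
\end{equation}
Finally, $k^6e^{-2\pi k}$ decreases for $k\ge3/2$, and at $k=3/2$ it is below $9.2\times10^{-4}$. This proves Eq.~\eqref{NRP}.

\section{Smooth dependence on the small parameters}\label{app:smooth}

We first consider the profiles, in a space of corrections that are odd in the first component, even in the second, and decay at a small exponential rate.

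At the Manakov point, the linearized stationary equations have the quadratic form
\begin{equation}
\sum_j\int\phi_j(H-\mu_j)\phi_j\,dx+2\int(\Phi_1\phi_1+\Phi_2\phi_2)^2dx .
\end{equation}
Each term is nonnegative, because $\Phi_1>0$ on the half-line and $\Phi_2>0$. The first two vanish only if $\phi_1=0$ and $\phi_2\propto\Phi_2$, and the last then forces $\phi_2=0$. The essential spectrum starts at $\kappa^2/2>0$. The linearization is thus invertible, and the implicit function theorem gives a smooth family of solitons at fixed $\kappa$.

At the dark soliton, $-\frac12\partial_{xx}+3\tanh^2x-1$ is invertible on odd functions, and $\sech^\lambda x$ is a simple eigenfunction in the second component. Bifurcation from a simple eigenvalue \cite{CR} gives the smooth branch of Sec.~\ref{sec:weak}.

The coefficients of Eq.~\eqref{BdG} converge exponentially as $x\to\pm\infty$. For $q>0$, the four-dimensional spaces of solutions that are outgoing or decaying at either end therefore depend smoothly on the parameters. The scattering solutions are unique and smooth in the parameters as long as these two spaces intersect trivially. By flux conservation, a solution in the intersection decays at both ends. It suffices to exclude such solutions at the unperturbed points.

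At $\eta=0$, the equation for $u_2$ has no decaying solution, and the operator acting on $v_2$ is positive. In the dark sector, the only solution decaying at $+\infty$ has $u_1=(w+\tanh x)^2e^{-Zx}$. It grows at $-\infty$, since $w<1$.

At the Manakov point, the solutions decaying at $+\infty$ form a two-dimensional space. Two of them are given by Eq.~\eqref{mode} with the pairs $(e_{iw},e_{iz})$ and $(S_\ell,e_{i\nu})$, where $\nu^2=\kappa^2+2\omega$ and $\ell=i(1/\nu-\nu)$. As $x\to-\infty$, their leading terms are
\begin{equation}
u_1\propto(w-\kappa)(1-\kappa w)\,e^{-Zx}\qquad\text{and}\qquad v_2\propto(\nu-\kappa)(1+\kappa\nu)\,e^{-\nu x},
\end{equation}
respectively. These lie in different components, so every nontrivial combination grows if $w\ne\kappa$. At $w=\kappa$ the first solution equals $i$ times the second. We then replace it by the $w$-derivative of the first solution minus $i$ times the second. This again solves Eq.~\eqref{BdG}, decays at $+\infty$, and has $u_1\propto e^{-Zx}$ at $-\infty$ with a nonzero coefficient. The conclusion is unchanged.

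\end{document}
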